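\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\vq}{\mathbf q}
\newcommand{\vy}{\mathbf y}
\newcommand{\vf}{\mathbf f}
\newcommand{\vg}{\mathbf g}
\newcommand{\vh}{\mathbf h}
\newcommand{\vt}{\mathbf t}
\newcommand{\qy}{\vq\cdot\tilde\vy}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\sub}[1]{\par\medskip\noindent{\bf #1.}\ }
\newenvironment{stmt}[1]{\par\medskip\noindent{\bf #1.}\ \itshape}{\par\medskip}

\title{Strong extremality over infinite sets of places}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kleinbock and Tomanov proved that a product of nondegenerate manifolds over a
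finite set $S$ of places of $\Q$ is strongly extremal. We remove the finiteness
of $S$. For maps with good reduction at almost all primes, strong extremality
holds if and only if the exponent of convergence $\sigma$ of $S$ is zero. In
general the multiplicative Diophantine exponent is at most $1/(1-\sigma)$, and
this bound is attained. For the set of all places we prove an inequality of
$abc$ type with a sharp truncation level. The main tool is a nondivergence
estimate for infinitely many primes at once, obtained by counting tangencies of
curves over finite fields.
\end{abstract}

\maketitle

\section*{0. Introduction}

\sub{0.1}
Almost every point of a nondegenerate submanifold of $\R^n$ has the same
multiplicative Diophantine exponent as almost every point of $\R^n$. This
theorem of Kleinbock and Margulis \cite{KM} settled conjectures of Baker and
Sprind\v zuk, which grew out of the solution of Mahler's problem \cite{Sp}.
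Kleinbock and Tomanov \cite{KT} extended it to approximation at finitely many
places of $\Q$. In this paper we determine what happens at infinitely many
places.

We need some notation. Let $S$ be a nonempty set of places of $\Q$, finite or
not, let $S_f$ be the set of primes in $S$, and let $\Q_S$ be the restricted
product of the fields $\Q_v$, $v\in S$. For $z=(z^{(v)})\in\Q_S$ put
\[
c_f(z)=\prod_{p\in S_f}|z^{(p)}|_p\in[0,\infty).
\]
For $\vy\in\Q_S^n$ and $\vq=(q_0,\dots,q_n)\in\Z^{n+1}$ write
$\qy=q_0+q_1y_1+\dots+q_ny_n$, $\|\vq\|=\max|q_i|$, $|a|_+=\max(|a|,1)$, and
\[
\Pi(\vq)=
\begin{cases}
|q_0|_+\,|q_1|_+\cdots|q_n|_+&\text{if }\infty\notin S,\\
|\qy^{(\infty)}|\,|q_1|_+\cdots|q_n|_+&\text{if }\infty\in S.
\end{cases}
\]
The point $\vy$ is \emph{very well multiplicatively approximable} (VWMA) if for
some $\eps>0$ the inequality $c_f(\qy)\Pi(\vq)\le\|\vq\|^{-\eps}$ has infinitely
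many solutions. For finite $S$ this is equivalent to \cite[(0.5)]{KT}, because
$\|\vq\|\le\prod_{i=0}^n|q_i|_+\le\|\vq\|^{n+1}$ for $\vq\ne0$. A measure is
\emph{strongly extremal} if the VWMA points form a null set.

For each $v\in S$ let $U_v\subset\Q_v^{d_v}$ be open, and let
$\vf^{(v)}:U_v\to\Q_v^n$ be a $C^{k_v}$ map whose partial derivatives span
$\Q_v^n$ at almost every point. (At a prime, $C^k$ means that the difference
quotients of order at most $k$ extend continuously; see \cite[\S3]{KT}.) We then
call $\vf=(\vf^{(v)})_{v\in S}$ \emph{nondegenerate}. Let $\lambda$ be the
product of the Haar measures, normalized so that $\Z_p^{d_p}$ has measure one.

\begin{stmt}{Theorem 0.1 {\rm(\cite[Theorem 0.4]{KT})}}
If $S$ is finite and $\vf$ is nondegenerate, then $\vf_*\lambda$ is strongly
extremal.
\end{stmt}

Later work includes Khintchine-type theorems \cite{MS1,MS2}, inhomogeneous
versions \cite{DG1}, results for affine subspaces \cite{DG2,DG3} and for fractal
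measures \cite{BDG}, and a subspace theorem for manifolds \cite{BS}. All of it
concerns finitely many places. We know of no earlier result on manifolds for an
infinite $S$.

\sub{0.2}
If $S$ is infinite, nondegeneracy has to be imposed uniformly in $p$. Let
$\ell\ge1$ be an integer. We say that $\vf$ has \emph{good reduction of order
$\ell$} if the $d_p$ are bounded and, for all but finitely many $p\in S_f$, one
has $U_p=\Z_p^{d_p}$ and $\vf^{(p)}=\vg_p+p\,\vh_p$, where
\begin{itemize}
\item[(R1)] $\vg_p$ is a polynomial map over $\Z_p$, of degree $p^{o(1)}$ as
$p\to\infty$;
\item[(R2)] no nontrivial $\F_p$-linear combination of $1$ and the components of
$\vg_p\bmod p$ vanishes to order greater than $\ell$ at a point of $\F_p^{d_p}$;
\item[(R3)] $\vh_p$ is $C^\ell$, and $\vh_p$ and its difference quotients of
order at most $\ell$ take values in $\Z_p^n$.
\end{itemize}
For finite $S$ this is no restriction. It also holds if all $\vf^{(p)}$ are given
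by one polynomial map over $\Q$ of degree at most $\ell$, with $1,f_1,\dots,f_n$
linearly independent. Neither (R1) nor (R2) can be omitted: for $n=1$ and
infinite $S$, the families $x^p-x$ and $px$ give $c_f(\qy)=0$ for $\vq=(0,1)$.

The answer is governed by the exponent of convergence
\[
\sigma=\sigma(S)=\inf\Big\{s>0:\sum_{p\in S_f}p^{-s}<\infty\Big\}\in[0,1].
\]

\begin{stmt}{Theorem 0.2}
Let $S$ be any set of places, and let $\vf$ be nondegenerate with good reduction
of some order. Then $\vf_*\lambda$ is strongly extremal if and only if
$\sigma=0$. More precisely, consider the inequality
\begin{equation}
c_f(\qy)^{\theta}\,\Pi(\vq)\le\|\vq\|^{-\eps}.\tag{0.1}
\end{equation}
For $\vf_*\lambda$-almost every $\vy$ the following holds.
\begin{itemize}
\item[\rm(a)] If $\sigma<1$ and $\theta=1-\sigma$, then {\rm(0.1)} has finitely
many solutions for every $\eps>0$.
\item[\rm(b)] If $\sigma>0$ and $\theta>\max(1-\sigma,1/2)$, then {\rm(0.1)} has
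infinitely many solutions for some $\eps>0$. If $f_1^{(p)}(x)=x_1$ for almost all
$p$, as for a graph, this holds for every $\theta>1-\sigma$.
\end{itemize}
\end{stmt}

For example, take $\vf(x)=(x,\dots,x^n)$, and for $P=\sum_{i\le n}q_it^i\in\Z[t]$
put $\Pi_+(P)=\prod_i|q_i|_+$. Let $S$ be a set of primes with $0<\sigma<1$. For
almost every $(x_p)\in\prod_{p\in S}\Z_p$, the supremum of the $w$ for which
$\prod_{p\in S}|P(x_p)|_p\le\Pi_+(P)^{-w}$ has infinitely many solutions equals
$1/(1-\sigma)$.

\sub{0.3}
When $S$ contains all primes, $c_f(\qy)$ is typically zero. As in Cartan's second
main theorem \cite{C} and in the $abc$ conjecture (see \cite{V}), one should then
truncate the multiplicities.

\begin{stmt}{Theorem 0.3}
Let $S$ be any set of places, for instance the set of all places, and let $\vf$
be nondegenerate with good reduction of order $\ell$. Then for
$\vf_*\lambda$-almost every $\vy$ and every $\eps>0$,
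\[
\prod_{p\in S_f}p^{\max(0,\ \ord_p(\qy^{(p)})-\ell)}
\ \ll_{\vy,\eps}\ \Pi(\vq)\,\|\vq\|^{\eps}
\qquad\text{for all }\vq\in\Z^{n+1}\ssm\{0\}.
\]
\end{stmt}

Thus for almost every $x\in\widehat\Z=\prod_p\Z_p$, all nonzero integer
polynomials $P$ of degree at most $n$ satisfy
\begin{equation}
\prod_p p^{\max(0,\ \ord_pP(x_p)-n)}\ll_{x,n,\eps}\Pi_+(P)^{1+\eps}.\tag{0.2}
\end{equation}
The level $n$ cannot be replaced by $n-1$. Indeed, almost every $x$ is divisible
by infinitely many primes, so the product would be infinite for $P=t^n$.

\sub{0.4}
Theorems 0.2(a) and 0.3 are special cases of Theorem 5.1. They also hold for the
$\Q_S$-points of a smooth affine variety, which need not be parametrized by
polynomials (Theorem 7.1).

The estimate behind Theorem 0.1, namely \cite[Theorem 8.3]{KT}, degenerates as
$S$ grows. Its constant increases with the product of the primes, and the
exponent with which it is applied decreases with their number. We use Theorem 0.1
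only at a finite set of small places. The other primes are handled by Theorem
4.1, a nondivergence estimate which holds for all moduli at once.

To prove it we reveal the $p$-adic digits of $x$ one at a time, and count the
vectors $\vq$ which still satisfy the relevant congruence. A fractional moment of
this count is controlled at each step, in the spirit of \cite{EMM}. The
difficulty comes from multiple roots modulo $p$. If many of the functions
$\vq\cdot\tilde\vf$ have a root of multiplicity $i$ at one point, then adding
them to the others produces many pairs of tangent graphs. The number of such
tangencies is limited by the polynomial method of Ellenberg, Solymosi and Zahl
\cite{ESZ,Z}. This gives the exact exponents in Theorems 0.2 and 0.3.

\sub{0.5}
The paper is organized as follows. In \S1 we record two facts on lattice points,
and in \S2 we count tangencies. One prime is treated in \S3, and infinitely many
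in \S4. The Diophantine upper bounds are proved in \S5, and Theorem 0.2(b) in
\S6. Varieties are the subject of \S7. The last section states what remains open.

\section*{1. Lattice points in convex bodies}

\sub{1.1}
Throughout, $m=n+1$, and $K\subset\R^m$ is a compact convex body symmetric about
the origin. For a subgroup $\Gamma\subset\Z^m$ put
\[
\nu(K,\Gamma)=\#\big((K\cap\Gamma)\ssm\{0\}\big).
\]

\begin{stmt}{Lemma 1.1}
{\rm(a)} $\#(4K\cap\Gamma)\le9^m\,\#(K\cap\Gamma)$.

{\rm(b)} If $\Lambda\subset\Z^m$ has finite index prime to $p$, then
$\nu(K,\Lambda\cap p^k\Z^m)\le p^{-k}\nu(K,\Lambda)$.
\end{stmt}

\begin{proof}
(a) Take a maximal subset of $4K\cap\Gamma$ with no nonzero difference in $K$.
The translates of $\frac12K$ by its points are disjoint and lie in $\frac92K$, so
it has at most $9^m$ points. The translates of $K\cap\Gamma$ by these points
cover $4K\cap\Gamma$.

(b) We have $\Lambda\cap p^k\Z^m=p^k\Lambda$. The nonzero points of
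$K\cap\Lambda$ on a ray from the origin are $w,2w,\dots,sw$, with $w$ primitive
in $\Lambda$. Exactly $\lfloor s/p^k\rfloor$ of them lie in $p^k\Lambda$.
\end{proof}

\section*{2. Tangencies over finite fields}

\sub{2.1}
Let $\cL$ be a finite-dimensional vector space over $\F_p$, with subspaces
$\cL_z$ indexed by a finite nonempty set $Z$. A \emph{contact} of a set
$\Sigma\subset\cL$ is a pair $(P,z)\in\Sigma\times Z$ such that
$P^*-P\in\cL_z$ for some $P^*\in\Sigma\ssm\{P\}$. Let $I(\Sigma)$ be the number
of contacts.

Congruence modulo $\cL_z$ is an equivalence relation. So deleting an element
which occurs in $r$ contacts destroys at most $2r$ contacts. By induction we get
the following for any $i\ge1$.

\begin{stmt}{Lemma 2.1}
Suppose that every nonempty $\Sigma\subset\cL$ has an element which occurs in at
most $A|\Sigma|^{1/i}$ contacts. Then $I(\Sigma)\le2A|\Sigma|^{1+1/i}$ for all
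$\Sigma$.
\end{stmt}

\sub{2.2}
The next lemma is a version for graphs over $\F_p$ of the tangency bounds of
\cite{ESZ} (for $i=2$) and \cite{Z}. The method of proof is theirs.

\begin{stmt}{Lemma 2.2}
Let $1\le D<p$ and $i\ge1$. Let $\cL$ consist of the polynomials in $\F_p[t]$ of
degree at most $D$, and for $z\in Z=\F_p$ let $\cL_z$ consist of those vanishing
to order at least $i$ at $z$. Then $I(\Sigma)\le2(i+1)D^2|\Sigma|^{1+1/i}$.
\end{stmt}

\begin{proof}
Let $\Sigma\neq\varnothing$. For $Q\in\F_p[t,Y_0,\dots,Y_{i-1}]$ write
$Q[P]=Q(t,P,P',\dots,P^{(i-1)})\in\F_p[t]$. The polynomials $Q$ of degree at most
$e$ form a space of dimension at least $(e+1)^{i+1}/(i+1)!$. Requiring $Q[P]=0$
for all $P\in\Sigma$ imposes at most $D(e+1)|\Sigma|$ linear conditions. So there
is a nonzero solution as soon as $(e+1)^i>(i+1)!\,D|\Sigma|$. Choose a nonzero
solution $Q$ of least degree $e$. Then
\[
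e\le(i+1)D|\Sigma|^{1/i}.
\]
By Lemma 2.1 it suffices to find $P\in\Sigma$ with at most $eD$ contacts. This is
trivial if $e\ge p$, so assume $e<p$.

The polynomial $Q$ must involve some variable $Y_s$. Take the largest such $s$
and put $Q_s=\partial Q/\partial Y_s$. Since $e<p$, we have $Q_s\ne0$. By
minimality, $Q_s[P]\ne0$ for some $P\in\Sigma$.

Let $(P,z)$ be a contact, so that for some $P^*\in\Sigma$ the polynomial
$R=P^*-P$ has a zero at $z$ of order $\mu$ with $i\le\mu\le D$. As $D<p$, the
derivative $R^{(r)}$ has order exactly $\mu-r\ge1$ at $z$ for $0\le r\le s$.
Expanding $Q[P+R]$ gives
\begin{equation}
0=Q[P+R]-Q[P]\equiv Q_s[P]\,R^{(s)}\pmod{(t-z)^{\mu-s+1}}.\tag{2.1}
\end{equation}
Hence $z$ is a root of the nonzero polynomial $Q_s[P]$, whose degree is at most
$eD$.
\end{proof}

\begin{stmt}{2.3. Corollary}
Let $D\ge1$ and $(D+1)^d\le p$. Let $\cL$ consist of the polynomials in
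$\F_p[t_1,\dots,t_d]$ of degree at most $D$, and for $z\in Z=\F_p^d$ let $\cL_z$
consist of those vanishing to order at least $i$ at $z$. Then
\[
I(\Sigma)\le2(i+1)(D+1)^{2d}\,p^{d-1}\,|\Sigma|^{1+1/i}.
\]
\end{stmt}

\begin{proof}
We use Kronecker's substitution $\gamma(u)=(u,u^{D+1},\dots,u^{(D+1)^{d-1}})$.
For each $a\in\F_p^d$ the linear map $P\mapsto P_a(u)=P(a+\gamma(u))$ is
injective on $\cL$, and $\deg P_a<(D+1)^d$. A contact $(P,a+\gamma(u))$ of
$\Sigma$ gives a contact $(P_a,u)$ of the image of $\Sigma$. Every point of
$\F_p^d$ equals $a+\gamma(u)$ for exactly $p$ pairs $(a,u)$. Sum the bound of
Lemma 2.2 over $a$ and divide by $p$.
\end{proof}

\sub{2.4}
We now turn a bound for contacts into a bound for multiple roots. The random
sampling in the proof is the device of Clarkson and Shor \cite{CS}.

\begin{stmt}{Proposition 2.4}
In the setting of \S2.1, suppose that $I(\Sigma)\le A|\Sigma|^{1+1/i}$ for all
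$\Sigma\subset\cL$. Let $\Gamma\subset\Z^m$ be a subgroup, let
$\pi:\Gamma\to\cL$ be an additive map, and put
\[
b(z)=\#\big\{\vq\in K\cap\Gamma:\ \pi(\vq)\in\cL_z\ssm\{0\}\big\}.
\]
Then
\[
\sum_{z\in Z}b(z)^{1/i}\le8\cdot81^mA\,(1+\log|Z|)\,\nu(K,\Gamma)^{1/i}.
\]
\end{stmt}

\begin{proof}
Write $\nu=\nu(K,\Gamma)$ and $Z_s=\{z:b(z)\ge s\}$. It is enough to show that
\begin{equation}
|Z_s|\le8\cdot81^mA\,(\nu/s)^{1/i}\qquad\text{for every integer }s\ge1.\tag{2.2}
\end{equation}
Indeed, the $j$th largest of the numbers $b(z)^{1/i}$ is then at most
$8\cdot81^mA\nu^{1/i}/j$. We may assume $Z_s\ne\varnothing$, so that $\nu\ge1$.

Put $\Gamma_j=jK\cap\Gamma$, $\Sigma_j=\pi(\Gamma_j)$ and
$\kappa=|\Gamma_2\cap\ker\pi|$. Every fibre of $\pi$ in $\Gamma_1$ has at most
$\kappa$ points, and every element of $\Sigma_2$ has at least $\kappa$ preimages
in $\Gamma_4$. By Lemma 1.1(a),
\begin{equation}
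|\Sigma_2|\le9^m|\Gamma_1|/\kappa\le9^m|\Sigma_1|.\tag{2.3}
\end{equation}
For $z\in Z_s$ the set $\Sigma_1\cap\cL_z$ has at least $r=\lceil s/\kappa\rceil$
nonzero elements. Put $M=|\Sigma_2|/r$. Since $|\Gamma_1|\le2\nu$, we get
\begin{equation}
1\le M\le2\cdot9^m\nu/s.\tag{2.4}
\end{equation}

Form a random set $\Sigma$ by keeping each element of $\Sigma_2$ independently
with probability $1/r$. Let $P\in\Sigma_1$ and $z\in Z_s$. As
$\Sigma_1+\Sigma_1\subset\Sigma_2$, at least $r$ elements of $\Sigma_2\ssm\{P\}$
are congruent to $P$ modulo $\cL_z$. So $(P,z)$ is a contact of $\Sigma$ with
probability at least $r^{-1}\big(1-(1-1/r)^r\big)\ge1/(2r)$. By (2.3),
\[
\mathbb E\,I(\Sigma)\ge\frac{|Z_s||\Sigma_1|}{2r}\ge\frac{|Z_s|M}{2\cdot9^m}.
\]
On the other hand $\mathbb E|\Sigma|^2\le M^2+M\le2M^2$. By H\"older's
inequality,
\[
\mathbb E\,I(\Sigma)\le A\,\mathbb E|\Sigma|^{1+1/i}\le2AM^{1+1/i}.
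\]
Thus $|Z_s|\le4\cdot9^mAM^{1/i}$, and (2.4) gives (2.2).
\end{proof}

\section*{3. Maps with good reduction}

\sub{3.1}
In this section $p$ is fixed, and $\vf=\vg+p\vh:\Z_p^d\to\Z_p^n$ satisfies (R2)
and (R3), with $\vg$ a polynomial map over $\Z_p$. We put $D=\max(\ell,\deg\vg)$
and assume $(D+1)^d\le p$. Write $\varphi_\vq=q_0+q_1f_1+\dots+q_nf_n$.

For a $C^r$ function $\phi$ of one variable, with extended difference quotients
$\bar\Phi^i\phi$, Newton's formula reads
\[
\phi(a+t)=\sum_{i<r}\bar\Phi^i\phi(a,\dots,a)\,t^i
+\bar\Phi^r\phi(a+t,a,\dots,a)\,t^r.
\]
Apply it to $\vh$ in one variable after another. By (R3), $\vh(a+t)$ is a
polynomial in $t$ over $\Z_p$ of degree less than $\ell$, plus an error of norm
at most $\|t\|_p^\ell$. Hence for every $a\in\Z_p^d$ there is a polynomial map
$\mathbf T_a$ over $\Z_p$ of degree at most $\ell$ such that
\begin{equation}
\vf(a+p^jt)\equiv\mathbf T_a(p^jt)\pmod{p^{j\ell+1}}
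\qquad(t\in\Z_p^d,\ j\ge1).\tag{3.1}
\end{equation}
Modulo $p$, $\mathbf T_a$ is the Taylor polynomial of degree $\ell$ of $\vg$ at
$a$. By (3.1), $\vf(x)\bmod p^k$ depends only on $x\bmod p^k$.

A \emph{ball of level} $j\ge0$ is a coset $B=a+p^j\Z_p^d$ in $\Z_p^d$. Once $a$ is
chosen, $B$ splits into the balls $B_z=a+p^jz+p^{j+1}\Z_p^d$, $z\in\F_p^d$. For
$k\ge0$ put
\[
\Gamma(B,k)=\{\vq\in\Z^m:\ \varphi_\vq(B)\subset p^k\Z_p\}.
\]

\begin{stmt}{Lemma 3.1}
{\rm(a)} $\Gamma(\Z_p^d,k)=p^k\Z^m$.

{\rm(b)} For $\vq\in\Gamma(B,k)$, the function
$t\mapsto p^{-k}\varphi_\vq(a+p^jt)\bmod p$ is given by a unique polynomial
$\pi(\vq)\in\F_p[t_1,\dots,t_d]$ of degree at most $D$. The map $\pi$ is
additive, with kernel $\Gamma(B,k+1)$.

{\rm(c)} If $\pi(\vq)\ne0$ and $\vq\in\Gamma(B_z,k+i)$, then $i\le\ell$ and
$\pi(\vq)$ vanishes to order at least $i$ at $z$.
\end{stmt}

\begin{proof}
Since $D<p$, a nonzero polynomial of degree at most $D$ is a nonzero function on
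$\F_p^d$. First let $\vq\notin p\Z^m$, and write
$\vq\cdot(1,\mathbf T_a(t))=\sum_{|\beta|\le\ell}c_\beta t^\beta$. By (R2) some
$c_\beta$ is a unit, so
\[
w_j:=\min_\beta\big(\ord_pc_\beta+j|\beta|\big)\le j\ell.
\]
If $j\ge1$, then (3.1) shows that $p^{-w_j}\varphi_\vq(a+p^jt)$ is integral. Its
reduction is a nonzero polynomial, whose monomials are the $t^\beta$ attaining the
minimum. If $j=0$, then $w_0=0$ and the reduction is that of
$\vq\cdot(1,\vg(a+t))$. This is a nonzero polynomial of degree at most $D$, and
its monomials of degree at most $\ell$ are again those attaining the minimum. In
both cases $w_j$ is the least value of $\ord_p\varphi_\vq$ on $B$. Multiplying
$\vq$ by powers of $p$, we obtain (a) and (b).

For (c) we may divide $\vq$ by a power of $p$ and assume $\vq\notin p\Z^m$.
Changing $a$ within $B$ only translates $\pi(\vq)$, so we may also assume $z=0$.
Then $k=w_j$ and $k+i\le w_{j+1}$. The order $\mu$ of $\pi(\vq)$ at $0$ is the
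least $|\beta|$ attaining the minimum in $w_j$. Therefore $\mu\le\ell$ and
$w_{j+1}\le w_j+\mu$, which gives $i\le\mu$.
\end{proof}

\sub{3.2}
Put $A_p=16(\ell+1)81^m(D+1)^{2d}(1+d\log p)$. For a subgroup
$\Lambda\subset\Z^m$ and $x\in\Z_p^d$ let
\[
\Lambda_{p^k}(x)=\{\vq\in\Lambda:\ \varphi_\vq(x)\in p^k\Z_p\}.
\]

\begin{stmt}{Proposition 3.2}
Let $\Lambda\subset\Z^m$ have finite index prime to $p$, let $k\ge1$, and put
$\alpha=1/\min(k,\ell)$. Then for every $K$,
\[
\int_{\Z_p^d}\nu\big(K,\Lambda_{p^k}(x)\big)^\alpha\,dx
\le(1+\ell A_p)^k\,\big(p^{-k}\nu(K,\Lambda)\big)^\alpha.
\]
\end{stmt}

\begin{proof}
Write $\nu(B,r)=\nu(K,\Lambda\cap\Gamma(B,r))$ for $0\le r\le k$. Let
$\vq\in\Gamma(B_z,r)$. Either $\vq\in\Gamma(B,r)$, or
$\vq\in\Gamma(B,r-i)\ssm\Gamma(B,r-i+1)$ for some $1\le i\le r$. By Lemma 3.1,
\begin{equation}
\nu(B_z,r)\le\nu(B,r)+\sum_{i=1}^{\min(r,\ell)}b_i(z),\tag{3.2}
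\end{equation}
where $b_i(z)$ counts the $\vq\in K\cap\Lambda\cap\Gamma(B,r-i)$ for which
$\pi(\vq)$ is nonzero and vanishes to order at least $i$ at $z$. Here $\pi$ is
the map attached to $\Gamma(B,r-i)$. Let $\mathbb E_z$ denote the average over
$z\in\F_p^d$. Corollary 2.3 and Proposition 2.4 give
\begin{equation}
\mathbb E_z\,b_i(z)^{1/i}\le\frac{A_p}{p}\,\nu(B,r-i)^{1/i}.\tag{3.3}
\end{equation}
Since $i\alpha\le1$, H\"older's inequality yields
\begin{equation}
\mathbb E_z\,b_i(z)^\alpha\le\big(\mathbb E_z\,b_i(z)^{1/i}\big)^{i\alpha}
\le A_p\,p^{-i\alpha}\,\nu(B,r-i)^\alpha.\tag{3.4}
\end{equation}

Let $u_j(r)$ be the average of $\big(p^r\nu(B,r)\big)^\alpha$ over the balls $B$
of level $j$. The function $s\mapsto s^\alpha$ is subadditive, so (3.2) and (3.4)
give
\[
u_{j+1}(r)\le u_j(r)+A_p\sum_{i=1}^{\min(r,\ell)}u_j(r-i).
\]
By Lemmas 3.1(a) and 1.1(b), $u_0(r)\le\nu(K,\Lambda)^\alpha$ for all $r$. Hence
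$u_k(k)\le(1+\ell A_p)^k\nu(K,\Lambda)^\alpha$. Finally,
$\Lambda_{p^k}(x)=\Lambda\cap\Gamma(B,k)$ for the ball $B$ of level $k$
containing $x$.
\end{proof}

\section*{4. Quantitative nondivergence at infinitely many primes}

\sub{4.1}
An \emph{$S$-number} is a positive integer whose prime factors all lie in $S$.
For an $S$-number $N=\prod p^{k_p}$ put
\[
N^{[\ell]}=\prod_p p^{\min(k_p,\ell)}.
\]
For $z\in\Q_S$ we write $N\mid z$ if $z^{(p)}\in N\Z_p$ for each prime factor $p$
of $N$. Given $\vf$ and $\Lambda\subset\Z^m$, let
\[
\Lambda_N(x)=\{\vq\in\Lambda:\ N\mid\vq\cdot\tilde\vf(x)\}.
\]
One expects this lattice to contain a proportion $1/N$ of the nonzero points of
$K\cap\Lambda$. The next theorem bounds the excess for all $N$ simultaneously.

\begin{stmt}{Theorem 4.1}
Let $\vf$ have good reduction of order $\ell$, and let $\eta>0$. There are
constants $p_0$ and $C$ with the following property. Put
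$S_1=\{p\in S_f:p>p_0\}$ and $X_1=\prod_{p\in S_1}\Z_p^{d_p}$. For every $K$ and
every subgroup $\Lambda\subset\Z^m$ of finite index prime to all $p\in S_1$,
there is a function $F:X_1\to[0,\infty]$ with $\int F\,d\lambda\le C$ such that
\begin{equation}
\nu\big(K,\Lambda_N(x)\big)\le
F(x)^\ell\ \frac{(N^{[\ell]})^\sigma}{N^{1-\eta}}\ \nu(K,\Lambda)\tag{4.1}
\end{equation}
for all $x\in X_1$ and all $S_1$-numbers $N$.
\end{stmt}

In particular, outside a set of measure at most $CR^{-1/\ell}$, none of the
lattices $\Lambda_N(x)$ with $N^{1-\eta}\ge R\,(N^{[\ell]})^\sigma\nu(K,\Lambda)$
has a nonzero vector in $K$.

\begin{proof}
Put $\delta=\eta/(2\ell)$. By (R1) and the boundedness of the $d_p$, we can
choose $p_0$ so that \S3 applies to every $p\in S_1$, with
$1+\ell A_p\le p^\delta$.

Write an $S_1$-number as $M=p_1^{k_1}\cdots p_r^{k_r}$ with
$k_1\ge\dots\ge k_r\ge1$, listing primes with equal exponents in increasing
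order. Let $\nu_j(x)=\nu\big(K,\Lambda_{p_1^{k_1}\cdots p_j^{k_j}}(x)\big)$ for
$0\le j\le r$, and put
\[
W_M(x)=\prod_{j=1}^r
\left(\frac{p_j^{k_j}\,\nu_j(x)}{\nu_{j-1}(x)}\right)^{1/\min(k_j,\ell)},
\]
with the conventions $0/0=0$ and $W_1=1$. The lattice in $\nu_{j-1}$ depends only
on $x_{p_1},\dots,x_{p_{j-1}}$, and its index is prime to $p_j$. So by
Proposition 3.2 the integral of the $j$th factor over $x_{p_j}$ is at most
$p_j^{\delta k_j}$. Integrating over $x_{p_r},\dots,x_{p_1}$ in this order gives
$\int W_M\,d\lambda\le M^\delta$. Define
\[
F=\sum_M\frac{W_M}{(M^{[1]})^\sigma M^{2\delta}},
\]
the sum being over all $S_1$-numbers. Then
\[
\int F\,d\lambda\le C:=\prod_{p\in S_1}\Big(1+\frac{p^{-\sigma}}{p^\delta-1}\Big),
\]
and $C<\infty$ because $\sum_{p\in S_f}p^{-\sigma-\delta}$ converges.

Now let $N=\prod p^{k_p}$. We may assume that the left side of (4.1) is nonzero.
For $1\le s\le\ell$ put $N_s=\prod_{k_p\ge s}p^{k_p}$. Each $N_s$ is an initial
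segment of $N$ in the chosen order, and a prime $p$ divides exactly
$\min(k_p,\ell)$ of the $N_s$. The product of the $W_{N_s}$ therefore telescopes:
\[
\frac{N\,\nu(K,\Lambda_N(x))}{\nu(K,\Lambda)}=\prod_{s=1}^\ell W_{N_s}(x)
\le\prod_{s=1}^\ell F(x)\,(N_s^{[1]})^\sigma N^{2\delta}
=F(x)^\ell\,(N^{[\ell]})^\sigma N^\eta.\qedhere
\]
\end{proof}

\section*{5. Diophantine approximation over an arbitrary set of places}

\sub{5.1}
Here is the main result in its general form.

\begin{stmt}{Theorem 5.1}
Let $S$ be any set of places, and let $\vf$ be nondegenerate with good reduction
of order $\ell$. For $\vf_*\lambda$-almost every $\vy$ and every $\eps>0$ one has
\begin{equation}
N^{1-\eps}\ll_{\vy,\eps}\Pi(\vq)\,\|\vq\|^\eps\,(N^{[\ell]})^\sigma\tag{5.1}
\end{equation}
for all $\vq\in\Z^m\ssm\{0\}$ and all $S$-numbers $N$ with $N\mid\qy$.
\end{stmt}

Fix $0<\eta<1$, take $S_1$ from Theorem 4.1, and put $S_0=S\ssm S_1$. This is a
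finite set, and it contains $\infty$ if $S$ does. By Theorem 0.1, the point
$\vy_0=(\vy^{(v)})_{v\in S_0}$ is almost surely not VWMA. (If $S_0$ is empty,
there is nothing to check.) Fix such a $\vy_0$. Implied constants may depend on
it and on $\eta$.

\sub{5.2}
For an $S_0$-number $N_0$ let
$\Lambda(N_0)=\{\vq\in\Z^m:N_0\mid\vq\cdot\tilde\vy_0\}$. The index of this
lattice is an $S_0$-number. No component of $\vq\cdot\tilde\vy_0$ vanishes for
$\vq\ne0$, since otherwise the multiples of $\vq$ would make $\vy_0$ VWMA. Hence
$c_f(\vq\cdot\tilde\vy_0)\Pi(\vq)\gg\|\vq\|^{-\eta}$ for all $\vq\ne0$. On
$\Lambda(N_0)$ we have $c_f(\vq\cdot\tilde\vy_0)\ll1/N_0$, and so
\begin{equation}
\Pi(\vq)\gg N_0\|\vq\|^{-\eta}\qquad\text{for }\vq\in\Lambda(N_0)\ssm\{0\}.
\tag{5.2}
\end{equation}

Put $L_i(\vq)=q_i$ for $0\le i\le n$, except that $L_0(\vq)=\qy^{(\infty)}$ if
$\infty\in S$. Let $\vt=(t_0,\dots,t_n)$ run over the integer vectors with all
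$t_i\ge0$, except that $t_0$ may be negative if $\infty\in S$. Define
\[
K_\vt=\{\vq\in\R^m:|L_i(\vq)|\le2^{t_i}\text{ for all }i\},\qquad
V_\vt=2^{t_0+\dots+t_n},\qquad H_\vt=2^{\max|t_i|}.
\]

\begin{stmt}{Lemma 5.2}
$\nu\big(K_\vt,\Lambda(N_0)\big)\ll V_\vt H_\vt^\eta/N_0$, uniformly in $\vt$ and
$N_0$.
\end{stmt}

\begin{proof}
On $K_\vt$ we have $\|\vq\|\ll H_\vt$ and $\Pi(\vq)\le V_\vt$. By (5.2) there is
a constant $\kappa>0$ such that every nonzero $\vq\in K_\vt\cap\Lambda(N_0)$
satisfies $\Pi(\vq)>V':=\kappa N_0H_\vt^{-\eta}$. We show that there are at most
$3^mV_\vt/V'$ such vectors. If $V'\ge V_\vt$ there are none. If $\infty\notin S$
and $V'<1$, the bound is trivial.

In the remaining cases choose $0<Q_i\le2^{t_i}$ with product $V'$, and with
$Q_i\ge1$ except possibly for $i=0$ when $\infty\in S$. In the coordinates $L_i$,
cut $K_\vt$ into at most $3^mV_\vt/V'$ boxes with sides at most $Q_i$. The
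difference of two points of one box lies in $K_\vt$ and has $\Pi\le V'$. So each
box contains at most one point of $\Lambda(N_0)$.
\end{proof}

\sub{5.3}
\emph{Proof of Theorem 5.1.}
Let $F_{\vt,N_0}$ be the function given by Theorem 4.1 for $K_\vt$ and
$\Lambda(N_0)$. As $S_0$ is finite, $\sum_{\vt,N_0}(H_\vt N_0)^{-\eta}$
converges. So $\sum_{\vt,N_0}(H_\vt N_0)^{-\eta}F_{\vt,N_0}$ is integrable, and
for almost every $x\in X_1$
\begin{equation}
F_{\vt,N_0}(x)\ll_x(H_\vt N_0)^\eta\qquad\text{for all }\vt,\ N_0.\tag{5.3}
\end{equation}
Fix such an $x$, and let $\vy$ be the point with components $\vy_0$ and
$\vf^{(p)}(x_p)$, $p\in S_1$.

Suppose that $\vq\ne0$ and $N\mid\qy$. Write $N=N_0N_1$, where $N_j$ is an
$S_j$-number. Take the least $t_i$ such that $\vq\in K_\vt$. Then
$V_\vt\le2^m\Pi(\vq)$. Also $H_\vt\ll\|\vq\|^m$, because if $\infty\in S$ then
(5.2) gives $|L_0(\vq)|\gg\|\vq\|^{-m}$. Since $\vq$ lies in
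$K_\vt\cap\Lambda(N_0)_{N_1}(x)$, it follows from (4.1), (5.3) and Lemma 5.2 that
\[
1\ll(H_\vt N_0)^{\ell\eta}\,\frac{(N_1^{[\ell]})^\sigma}{N_1^{1-\eta}}\,
\frac{V_\vt H_\vt^\eta}{N_0}
\ll\Pi(\vq)\,\|\vq\|^{m(\ell+1)\eta}\,\frac{(N^{[\ell]})^\sigma}{N^{1-\ell\eta}}.
\]
By Fubini's theorem, (5.1) holds almost everywhere with $\eps=m(\ell+1)\eta$. Now
let $\eta\to0$ along a sequence.\qed

\sub{5.4}
\emph{Proof of Theorems 0.2(a) and 0.3.}
Let $\vy$ satisfy (5.1) for all $\eps>0$, let $\vq\ne0$, and put
$k_p=\ord_p(\qy^{(p)})$. Applying (5.1) to powers of $p$ shows that $k_p$ is
finite. Note that $\Pi(\vq)\ll\|\vq\|^m$.

Suppose $\sigma<1$ and $\eps<(1-\sigma)/2$. If $N\mid\qy$, then
$N^{1-\sigma-\eps}\ll\Pi(\vq)\|\vq\|^\eps$. Hence $N\ll\|\vq\|^{O(1)}$ and
$N^{1-\sigma}\ll\Pi(\vq)\|\vq\|^{O(\eps)}$. In particular only finitely many
$k_p$ are positive, and we may take $N=\prod_{k_p>0}p^{k_p}\ge1/c_f(\qy)$. As
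$\eps$ is arbitrary, Theorem 0.2(a) follows.

For Theorem 0.3, let $N$ be the product of $p^{k_p}$ over any finite set of
primes with $k_p>\ell$, and put $E=N/N^{[\ell]}$. Then $N\le E^{\ell+1}$. Since
$\sigma\le1$, (5.1) gives $E^{1-(\ell+1)\eps}\ll\Pi(\vq)\|\vq\|^\eps$. For small
$\eps$ this implies $E\ll\Pi(\vq)\|\vq\|^{O(\eps)}$, uniformly in the finite set
of primes.\qed

\section*{6. Sharpness of the exponent}

\sub{6.1}
\emph{Proof of Theorem 0.2(b).}
Choose $\tau$ with $1-\sigma<\tau<\min(\theta,1)$, and with $\tau>1/2$ unless
$f_1^{(p)}(x)=x_1$ for almost all $p$. For large $p\in S_f$ put
$H=\lceil p^\tau\rceil$. Let $E_p$ be the set of $x_p$ such that
$q_0+f_1^{(p)}(x_p)\in p\Z_p$ for some integer $q_0\in(H,3H)$. We claim that
\begin{equation}
\lambda(E_p)\ge\tfrac12\,p^{\tau-1}\qquad\text{for all large }p\in S_f.\tag{6.1}
\end{equation}

This is clear if $f_1^{(p)}(x)=x_1$. In general let $g$ be the reduction of the
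first component of $\vg_p$, which is nonconstant by (R2). Let $d,D$ be as in \S3,
and put $e_p(a)=e^{2\pi ia/p}$. Weil's bound \cite{W} states that
$|\sum_{u\in\F_p}e_p(P(u))|\le(\deg P-1)\sqrt p$ if $1\le\deg P<p$. The
polynomials $g_a$ from the proof of Corollary 2.3 are nonconstant. Applying the
bound to them and averaging over $a$, we get
\[
\big|\mathbb E_z\,e_p(bg(z))\big|\le(D+1)^dp^{-1/2}\qquad(b\in\F_p^\times).
\]
Let $r(z)$ be the number of pairs $1\le u,u'\le H$ with
$g(z)+2H+u-u'\equiv0\pmod p$. By Parseval's identity,
\[
\mathbb E_z\,r(z)=\frac1p\sum_{b\in\F_p}\mathbb E_z\,e_p\big(b(g(z)+2H)\big)\,
\Big|\sum_{u=1}^He_p(bu)\Big|^2\ge\frac{H^2}{p}-\frac{(D+1)^dH}{\sqrt p}.
\]
As $r(z)\le H$, we obtain $\lambda(E_p)\ge H/p-p^{-1/2+o(1)}$. This proves (6.1).

The events $E_p$ are independent, and $\sum\lambda(E_p)=\infty$ because
$1-\tau<\sigma$. By the Borel--Cantelli lemma, almost surely infinitely many of
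them occur. Each gives a vector $\vq=(q_0,1,0,\dots,0)$ with
$\|\vq\|\asymp p^\tau$, $\Pi(\vq)\ll_\vy p^\tau$ and $c_f(\qy)\ll_\vy1/p$. For
large $p$ this vector satisfies (0.1) with $\eps=(\theta-\tau)/2$.\qed

\medskip
The criterion for strong extremality in Theorem 0.2 is the case $\theta=1$ of (a)
and (b).

\section*{7. Algebraic varieties}

\sub{7.1}
Let $V\subset\mathbb A^n$ be a smooth, geometrically irreducible closed
subvariety over $\Q$, of dimension $d\ge1$, not contained in an affine
hyperplane. Let $\ell$ be the largest order to which a nonzero affine function
vanishes on $V$ at a point of $V(\overline\Q)$. It is finite, because the closed
sets where the order can exceed $k$ decrease with $k$ and have empty
intersection.

For large $p$ the reduction $V_p$ is smooth, and $V(\Z_p)$ carries the
probability measure which is uniform on each $V(\Z/p^k\Z)$. At the remaining
places take any measure in the class of Haar measure in local coordinates. This
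defines a measure class on $V(\Q_S)$.

\begin{stmt}{Theorem 7.1}
For any set of places $S$, the conclusions of Theorems 5.1, 0.2(a) and 0.3 hold
for almost every $\vy\in V(\Q_S)$.
\end{stmt}

In this section $p$ is large, and implied constants depend only on $V$. Then
$V_p$ is geometrically irreducible of bounded degree, and no nonzero affine
function vanishes to order greater than $\ell$ at a point of $V_p$. Put
$Z=V(\F_p)$. By the Lang--Weil estimate \cite{LW}, $|Z|=p^d+O(p^{d-1/2})$. By
B\'ezout's theorem, a polynomial of degree at most $e$ which is not identically
zero on $V_p$ has $O(ep^{d-1})$ zeros in $Z$.

\begin{stmt}{7.2. Lemma}
Let $\cL$ be the space of affine functions on $V_p$, and let $\cL_z$ consist of
those vanishing to order at least $i$ at $z\in Z$, where $1\le i\le\ell$. Then
$I(\Sigma)\ll p^{d-1}|\Sigma|^{1+1/i}$.
\end{stmt}

\begin{proof}
We first construct a substitute for $d/dt$. Choose a transcendence basis
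$t_1,\dots,t_d$ of $\Q(V)$ among the coordinates $y_1,\dots,y_n$, and consider
the derivation
\[
\partial=\frac{\partial}{\partial t_1}
+\sum_{j=2}^dj\,t_1^{j-1}t_j\frac{\partial}{\partial t_j}.
\]
Substituting for the $t_j$ the algebraically independent functions
$u,\exp(u^2),\dots,\exp(u^d)$ turns $\partial$ into $d/du$. So its field of
constants in $\Q(t_1,\dots,t_d)$ is $\Q$. The constants of its extension to
$\Q(V)$ are algebraic over $\Q$, hence rational, as $V$ is geometrically
irreducible. Multiplying $\partial$ by a nonzero regular function, we may assume
that it preserves $\Q[V]$. Since $1,y_1,\dots,y_n$ are linearly independent over
the constants, their Wronskian $W$ with respect to $\partial$ is nonzero. For
large $p$, the derivation acts on $\F_p[V_p]$, the function $W$ stays nonzero,
and $t_1,\dots,t_d$ stay algebraically independent.

Now we follow the proof of Lemma 2.2. For
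$Q\in\F_p[t_1,\dots,t_d,Y_0,\dots,Y_{i-1}]$ put
$Q[P]=Q(t,P,\partial P,\dots,\partial^{i-1}P)$. If $\deg Q\le e$, then $Q[P]$ is
given by a polynomial of degree $O(e)$, so it lies in a subspace of $\F_p[V_p]$
of dimension $O((e+1)^d)$. There are $\gg(e+1)^{d+i}$ coefficients in $Q$. So the
least degree $e$ of a nonzero $Q$ with $Q[P]=0$ for all $P\in\Sigma$ is
$O(|\Sigma|^{1/i})$. By Lemma 2.1 it suffices to find $P\in\Sigma$ with
$O(ep^{d-1})$ contacts, and we may assume $e<p$. As before, $Q$ involves a last
variable $Y_s$, and $Q_s[P]\ne0$ for some $P\in\Sigma$.

Let $(P,z)$ be a contact with $W(z)\neq0$, and let $R=P^*-P\in\cL_z\ssm\{0\}$.
The least $\mu$ with $\partial^\mu R(z)\ne0$ satisfies $i\le\mu\le n$. The map
\[
\phi\mapsto\sum_{r=0}^n\partial^r\phi(z)\,u^r/r!
\]
is a ring homomorphism from $\F_p[V_p]$ to $\F_p[u]/(u^{n+1})$. For $r\le s$ it
sends $\partial^rR$ to an element of order exactly $\mu-r$. So the computation
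(2.1), read modulo $u^{\mu-s+1}$, gives $Q_s[P](z)=0$. Thus every contact of $P$
is at a zero of $W\cdot Q_s[P]$, and this function has $O(ep^{d-1})$ zeros.
\end{proof}

\sub{7.3}
\emph{Proof of Theorem 7.1.}
In \S3 replace $\Z_p^d$ by $V(\Z_p)$, and let the balls of level $j$ be the
fibres of reduction modulo $p^j$. On a ball of level $1$, a suitable choice of $d$
coordinates gives a parametrization by $t\in p\Z_p^d$. It preserves balls and, up
to a constant, the measure, and $\vy$ is given by power series in $t$ over
$\Z_p$. Their truncations in degree $\ell$ satisfy (3.1), and some $c_\beta$ is a
unit by the choice of $\ell$. So for balls of level $j\ge1$, Lemma 3.1(b,c) and
(3.3) hold unchanged, with $D=\ell$.

The ball of level $0$ splits into balls $B_z$ of equal measure, indexed by
$z\in Z$. A nonzero affine function does not vanish on all of $Z$, so
$\Gamma(V(\Z_p),k)=p^k\Z^m$. Define $\pi(\vq)$ to be the affine function
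$p^{-k}\varphi_\vq\bmod p$ on $V_p$. Its order at $z$ is read off from the power
series, so the proof of Lemma 3.1(c) applies. By Lemma 7.2 and Proposition 2.4,
(3.3) holds at level $0$ with $A_p=O(\log p)$.

Therefore Proposition 3.2 and Theorem 4.1 remain valid. At each of the finitely
many other places, $V(\Q_v)$ is covered by countably many analytic charts. They
are nondegenerate everywhere because $\ell<\infty$, so Theorem 0.1 applies to
them. The arguments of \S5 now go through word for word.\qed

\section*{8. Open questions}

\sub{8.1. Truncation at level one}
The level $n$ in (0.2) is forced by polynomials with multiple roots. Vojta's
conjecture \cite{V} suggests that level $1$ suffices outside a proper algebraic
subset. We have not been able to prove this for general $n$.

\begin{stmt}{Conjecture}
For almost every $x\in\widehat\Z$ and every $\eps>0$, all nonzero $P\in\Z[t]$ of
degree at most $n$ without multiple roots satisfy
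$\prod_pp^{\max(0,\,\ord_pP(x_p)-1)}\ll_{x,n,\eps}\Pi_+(P)^{1+\eps}$.
\end{stmt}

\sub{8.2. The lower bound}
Theorem 0.2 shows that the exponent $1-\sigma$ is exact for every $\vf$ with good
reduction when $0<\sigma\le1/2$, and for graphs when $0<\sigma<1$. For other maps
and $\sigma>1/2$, the argument of \S6 would need information on values of
polynomials modulo $p$ in intervals shorter than $\sqrt p$. We leave exactness
open in that case.

\sub{8.3. Khintchine-type theorems}
Proposition 3.2 loses a factor $1+\ell A_p$ for each digit. This does not affect
exponents, but it prevents us from replacing $\|\vq\|^{-\eps}$ by a general
approximating function. It would be interesting to have a zero--one law for
infinite $S$.

\end{document}
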